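\documentclass[prb,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}

\title{Surface Half-Metallicity of Zinc-Blende CrAs beyond the
One-Electron Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Density-functional calculations predict that the Cr-terminated (001) surface
of zinc-blende CrAs is half-metallic. Magnons, which these calculations omit,
are known to bring minority-spin states into the gap above the Fermi level.
I prove that, in controlled regimes, the part of the gap below the Fermi
level survives exactly. Consider a slab with any half-metallic band
structure, quantum Cr spins of length $S$ and a residual interaction of
strength $\lambda$. In the lowest state with the Slater-Pauling moment, the
minority photoemission spectrum vanishes identically above $E_v+\delta$.
Here $E_v$ is the minority valence-band edge and
$\delta=O[(\lambda+S^{-1/2})^{1/4}]$, uniformly in the size of the slab. The
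same holds in two weakly hybridized $p$-$d$ models with Coulomb interactions
of unlimited strength. In all cases the Slater-Pauling value is an exact
upper bound on the ground-state moment, and reaching it guarantees 100\%
spin polarization between $E_v+\delta$ and the Fermi level. The smallness
conditions are not verified for the real material.
\end{abstract}

\maketitle

Spin electronics needs electrodes whose carriers all have the same
spin.\cite{Zutic} Half-metals are the natural choice, because one of their
two spin channels has a gap at the Fermi level $E_F$.\cite{deGroot} A
junction or a photoemission experiment, however, probes only the outermost
layers, and there the polarization is easily lost through surface states,
disorder or spin fluctuations.\cite{Dowben} A half-metallic surface is
therefore a valuable exception, and one would like to know whether it is a
property of the electrons or of the approximation used to describe them.

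Akinaga \textit{et al.}\cite{Akinaga} grew ferromagnetic CrAs on GaAs in the
zinc-blende structure and measured a moment of 3~$\mu_B$ per formula unit.
Using the local density approximation (LDA), Galanakis\cite{Galanakis} found
that the Cr-terminated (001) surface keeps the minority gap of the bulk,
while the As-terminated one does not. Galanakis and Mavropoulos\cite{GM}
extended this to related compounds and showed that the surface carries an
excess moment of 1.5~$\mu_B$ per Cr atom. Later work of this kind is reviewed
in Ref.~\onlinecite{Review}. Beyond the one-electron picture, a majority
electron and a magnon can combine into a minority ``non-quasiparticle''
state.\cite{Edwards,RMP} Approximate treatments place these states above
$E_F$. This was found for inhomogeneous $s$-$d$ models,\cite{Irkhin} and in
dynamical mean-field calculations for bulk CrAs and CrAs/GaAs
superlattices.\cite{Chioncel} Correlations in a bilayer model of a half-metal
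have also been studied by quantum Monte Carlo at finite
temperature.\cite{Jiang}

To my knowledge it has not been proved that the gap \emph{below} $E_F$ stays
empty in a system like CrAs. In a saturated one-band ferromagnet this is
trivial, since there are no minority electrons. CrAs has four filled minority
bands, and its correlated ground state contains a finite density of virtual
minority holes, minority conduction electrons and magnons. The stability
theorems for gapped systems\cite{Yarotsky,Hastings,DRS} do not apply, because
the majority electrons and the magnons are gapless. The perturbation is not
even small in norm, since the reversal of one Cr moment shifts levels by the
full exchange splitting.

Here I prove that the occupied part of the gap survives in three regimes,
which are listed in Table~\ref{tab}. The first takes the LDA slab of
Ref.~\onlinecite{Galanakis} as its starting point. The other two allow
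Coulomb interactions of any strength. All three are compatible with full
spin-rotation symmetry, and nothing is assumed about the state of the
majority electrons. The work is analytical, refers to zero temperature and
neglects spin-orbit coupling.

\begin{table}
\caption{\label{tab}The three regimes. In each of them the minority removal
spectrum ends at or below $E_v+C_0\epsilon^{1/4}$.}
\begin{ruledtabular}
\begin{tabular}{lll}
Model & Small parameter $\epsilon$ & Need not be small\\ \hline
I & $\lambda+S^{-1/2}$ & all hopping, exchange field\\
IIa & Cr--As and Cr--Cr hopping & interaction, As bandwidth\\
IIb & Cr--As hopping & interaction, both bandwidths
\end{tabular}
\end{ruledtabular}
\end{table}

I describe the slab by finitely many orthonormal orbitals $i$ centered on the
atoms, with open or periodic boundaries. No translation symmetry is required.
Energies are in eV and lengths in lattice constants. The number of orbitals
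per unit volume is bounded, and the hopping matrix obeys
$|t_{ij}|\le Ce^{-\gamma|i-j|}$, where $|i-j|$ is the distance between the
atoms. The symbols $C$ and $\gamma$ denote positive constants that may change
from line to line. They depend only on these bounds and, in model I, on the
corresponding bound for $J^r$ and on the width of the gap.

In \emph{model I} the exchange field of each Cr atom $r$ is carried by a
quantum spin $\bm S_r$ of length $S$:
\begin{equation}
H=\sum_{ij\sigma}t_{ij}c^\dagger_{i\sigma}c_{j\sigma}
-\frac1S\sum_{r,ij}J^r_{ij}\,\bm S_r\cdot(c^\dagger_i\bm\sigma c_j)+V .
\label{HI}
\end{equation}
The matrices $J^r$ are Hermitian, with
$|J^r_{ij}|\le Ce^{-\gamma(|i-r|+|j-r|)}$. For classical aligned spins and
$V=0$ one recovers the one-electron Hamiltonians
$h_{\uparrow,\downarrow}=t\mp\sum_rJ^r$. Any collinear LDA Hamiltonian with
exponentially decaying matrix elements can be written in this form. I assume
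that $h_\downarrow$ has no eigenvalue in an interval $(E_v,E_c)$, and I call
$N_v$ the number of its eigenvalues below this gap. The residual interaction
$V$, including any double-counting correction, is a Hermitian sum of
monomials of degree two or four in the electron operators, each conserving
both spin populations. For each spin-orbital, add the moduli of the
coefficients of the monomials that contain it. The largest such sum is
$\lambda$, and $\epsilon=\lambda+S^{-1/2}$.

In \emph{model II} there are no added spins, and any magnetism is produced by
the electrons themselves:
\begin{equation}
H=\sum_{ij\sigma}t_{ij}c^\dagger_{i\sigma}c_{j\sigma}+\sum_rU_r .
\label{HII}
\end{equation}
Here $U_r$ is a spin-independent two-body interaction on Cr atom $r$, for
instance the full Coulomb matrix of the $d$ shell. Now $N_v$ is the number of
As orbitals and $E_v$ is the largest eigenvalue of the As--As block of $t$.
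In case IIa, each isolated Cr atom, held at chemical potential $E_F$, has a
ground state without minority electrons. This is Hund's rule for a shell that
is at most half filled. The parameter $\epsilon$ is the largest sum of
$|t_{ij}|$ over the Cr--As and Cr--Cr bonds of one atom, and I set
$E_c=\infty$. In case IIb, the two-particle matrix of $U_r$ is positive
semidefinite, as a Coulomb matrix is. Only the Cr--As bonds are counted in
$\epsilon$, and $E_c$ is the smallest eigenvalue of the Cr--Cr block of $t$.

Let $\nu_r=S-S^z_r$ be the number of magnons on atom $r$, with $\nu_r=0$ in
model II. Both models conserve the electron number $N$ and
\begin{equation}
D=N_\downarrow+\sum_r\nu_r=SN_{\rm Cr}+\tfrac12N-S^z_{\rm tot},
\label{D}
\end{equation}
where $N_{\rm Cr}$ is the number of Cr atoms and $S=0$ in model II. The
Slater-Pauling moment corresponds to $D=N_v$. I write $\Omega(q)$ for the
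lowest eigenvalue of $H-E_FN$ in the sector $D=N_v+q$, and define
\begin{equation}
H_B=H-E_FN+B(D-N_v).
\end{equation}
By Eq.~(\ref{D}), $B$ is a Zeeman energy, up to a shift of the chemical
potential.

\textit{Theorem.} There is a constant $C_0$, independent of the size of the
slab, of $E_F$ and of the $U_r$, with the following property. Let
$0<\epsilon\le1$ and $\delta=C_0\epsilon^{1/4}$. If
\begin{equation}
E_v+\delta\le E_F-B\le\min(E_F,E_c)-\delta ,
\label{window}
\end{equation}
then every ground state of $H_B$ has $D=N_v$. In particular, if some $B$
satisfies Eq.~(\ref{window}), then for all $q\ge1$
\begin{equation}
\Omega(-q)\ge\Omega(0)+q\,(E_F-E_v-\delta).
\label{gap}
\end{equation}

Equation~(\ref{gap}) follows from the first statement by taking
$B=E_F-E_v-\delta$. This $B$ is only a device, and Eq.~(\ref{gap}) is a
statement about the spectrum in zero field.

The idea of the proof is that a state with $D\ne N_v$ contains a cluster of
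excitations that persists through all imaginary time. Space-time contour
arguments are standard for perturbed classical systems,\cite{BKU,DFF} and
were developed for relatively bounded perturbations by
Yarotsky.\cite{Yarotsky} A recent bound on the Mott gap also rests on the
suppression of paths that wind around imaginary time.\cite{Mott} The version
needed here must tolerate a gapless background and vertices whose norm grows
with the number of excitations. I obtain it by expanding only the persistent
cluster and resumming everything else into Hermitian exponentials.

\textit{Lemma.} On a finite-dimensional space let $n_x$ be commuting
Hermitian operators with non-negative integer eigenvalues, one for each
``cell'' $x$, and let $Q=\sum_xs_xn_x$ with $s_x=\pm1$. Let
$K=K_0+\sum_\alpha V_\alpha$ have lowest eigenvalue $\mathcal E$, where $K_0$
is Hermitian and commutes with all $n_x$. Each $V_\alpha$ is assigned a
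nonempty set $X_\alpha$ of at most four cells. It shifts the $n_x$ by fixed
amounts $u_\alpha(x)$, which vanish outside $X_\alpha$ and obey
$\sum_xs_xu_\alpha(x)=0$ and $\sum_x|u_\alpha(x)|\le4$. Terms with the same
$X_\alpha$ add up to a Hermitian operator. Assume the following.

(i) On states with given occupations $n$, the norm of $V_\alpha$ is at most
$v_\alpha\max\{1,n(X_\alpha)\}$, where $n(X)=\sum_{x\in X}n_x$. For every
$x$, $\sum_{\alpha:\,x\in X_\alpha}v_\alpha\le v$.

(ii) For every occupation pattern $m$, with support $A$ and $|m|=\sum_xm_x$,
\begin{equation}
K_A\equiv K_0+\sum_{X_\alpha\cap A=\emptyset}V_\alpha
\ \ge\ \mathcal E+\Delta|m|
\end{equation}
on the subspace where $n_x=m_x$ for all $x\in A$.

Then $K\ge\mathcal E+(\Delta-520v)|Q|$.

\textit{Proof.} Put $\kappa=520v$. I may assume $\Delta>\kappa>0$. Let $\Pi$
project on a fixed pattern $n(0)$ of charge $Q$, and expand $e^{-\beta K}\Pi$
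in powers of the $V_\alpha$. This Dyson series converges absolutely. Each
term is a sequence of vertices $(\alpha_j,\tau_j)$, which determines the
occupations $n(\tau)$ at all times.

Place a root at time zero on every initially occupied cell. The roots and the
vertices are called nodes, and a vertex lies on all cells of its $X_\alpha$.
Join two consecutive nodes on a cell $x$ by a \emph{link} if $n_x>0$ between
them. Mark the roots and all vertices connected to a root by links. Let
$\Gamma$ be the sequence of marked vertices and put
\[
m(\tau)=n(0)+\sum_{j\in\Gamma,\ \tau_j<\tau}u_{\alpha_j}.
\]
By induction along each cell, $m_x(\tau)=n_x(\tau)$ if the last node on $x$
is marked, and $m_x(\tau)=0$ otherwise. Hence $m\ge0$, and since every vertex
conserves the charge,
\begin{equation}
|m(\tau)|\ge|Q|\qquad\text{for all }\tau .
\label{wind}
\end{equation}
It also follows that (a) $n=m$ on $X_\alpha$ just before a marked vertex, and
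(b) $m=0$ on $X_\alpha$ at an unmarked vertex.

Conversely, take any sequence $\Gamma$ that is connected to the roots by its
own links, and insert further vertices subject to (a) and (b). By (b), no
link of $\Gamma$ is interrupted. If a new vertex and a node of $\Gamma$ are
consecutive on a cell $x$, then $m_x=0$ between them by (b), and $n_x=m_x$
there by (a). So no link joins them, and the marked part is exactly $\Gamma$.

At fixed $\Gamma$ the unmarked vertices can therefore be summed. Between two
marked vertices they give $e^{-\tau K_A}$, with $A$ the support of $m$,
acting on states with $n=m$ on $A$. At each marked vertex, (a) inserts a
projector. I bound all factors in norm by (i) and (ii) and use
Eq.~(\ref{wind}):
\begin{gather}
\|e^{-\beta K}\Pi\|\le e^{-\beta[\mathcal E+(\Delta-\kappa)|Q|]}\,W,
\label{norm}\\
W=\sum_\Gamma\int e^{-\kappa\int_0^\beta|m|d\tau}
\prod_{j\in\Gamma}v_{\alpha_j}\max\{1,m(X_{\alpha_j})\}\,d\tau_j .
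\nonumber
\end{gather}
Here $m(X_{\alpha_j})$ is taken just before the vertex. It remains to bound
$W$ independently of $\beta$.

Say that the \emph{line} $(x,l)$, $l\ge1$, is present while $m_x\ge l$. When
$m(X_{\alpha_j})>0$, this factor counts the ways in which vertex $j$ can pick
a line present on its cells. Given the picks, join $j$ by a \emph{thread} to
the latest earlier node that picked or created the same line. The initial
lines count as created by the roots. Threads occupy disjoint pieces of lines,
so their total length is at most $\int|m|d\tau$. The same bound holds for the
links. Each vertex has at most one thread running backward in time, so the
threads form a forest with at most one root per tree. By a fixed rule, add
links until the forest spans $\Gamma$ and every tree contains exactly one
root. The exponential in $W$ is then at most $\prod_ee^{-\kappa\ell_e/2}$,
where $\ell_e$ are the lengths of the edges of this forest.

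Attach the edges to labeled slots. On each of its cells a vertex has two
slots for links, one for its backward thread, and one for a forward thread on
the line it picked. It has one more slot for each line it creates. This makes
at most 20 slots, while the roots have at most $2|n(0)|$ in all. The forest,
with its labels $\alpha_j$, lengths and slots, determines $\Gamma$. It also
determines the picks, recursively in time. Thus $W$ is bounded by a free sum
over such forests.

A slot fixes the cell, the type and the time direction of an edge. The
integral over its length gives at most $2/\kappa$, the sum over the next
vertex gives at most $v$, and there are at most five possible arrival slots.
The total weight $f_p$ of the branches of depth at most $p$ that grow from
one slot, including the empty branch, therefore obeys $f_0=1$ and
\[
f_{p+1}\le1+\frac{10v}{\kappa}f_p^{19}=1+\frac{f_p^{19}}{52}.
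\]
Since $(20/19)^{19}<e<52/19$, induction gives $f_p\le20/19$. Hence
$W\le(20/19)^{2|n(0)|}$. Every eigenvector of charge $Q$ has a nonzero
component in some pattern $n(0)$ of that charge. Letting $\beta\to\infty$ in
Eq.~(\ref{norm}) proves the lemma.\hfill$\Box$

\textit{Proof of the theorem.} The minority bands are wide, so the cells
cannot be single orbitals. I first construct cells between which the hopping
is weak. Put $\mu=E_F-B$. In model I let $h=h_\downarrow$, and let $P_\pm$ be
its spectral projectors above and below the gap. Their matrix elements decay
exponentially, by the Combes-Thomas estimate.\cite{CT} In model II let $h$ be
$t$ without the Cr--As hopping, and let $P_+$ and $P_-$ project on the Cr and
As orbitals. Up to a constant, $h-\mu$ describes electrons of energy
$k_++E_c-\mu$ and holes of energy $k_-+\mu-E_v$, where
\[
k_+=(h-E_c)P_+,\qquad k_-=[(E_v-h)P_-]^* ,
\]
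and the star is complex conjugation. Both matrices are non-negative and decay
exponentially. By Eq.~(\ref{window}), $E_c-\mu$, $\mu-E_v$ and $B$ are all at
least $\delta$. In case IIa the construction below is applied to the holes
only.

For $L\ge1$ choose functions $\chi_R\ge0$ of the atomic position with
$\sum_R\chi_R^2=1$ and $|\chi_R(i)-\chi_R(j)|\le C|i-j|/L$. One can take
products of $\cos[\pi(x_a-R_a)/2L]$ on the cubes $|x_a-R_a|<L$, with
$R\in L\mathbb Z^3$. In a periodic direction the spacing is adjusted between
$L$ and $2L$, and a period shorter than $2L$ is left undivided. The support
$\Lambda_R$ of $\chi_R$ contains at most $CL^3$ orbitals and meets at most 27
supports. The map $(F\phi)_R=\chi_R\phi$ is an isometry into
$\bigoplus_R\ell^2(\Lambda_R)$. For $k=k_\pm$ let $k_D\ge0$ be the direct sum
of the restrictions of $k$ to the $\Lambda_R$, and put $G=k_DF-Fk$. Then
\begin{align}
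\tilde k&\equiv FkF^\dagger+(1-FF^\dagger)k_D(1-FF^\dagger)\nonumber\\
&=k_D-GF^\dagger-FG^\dagger+FF^\dagger GF^\dagger
\label{dilate}
\end{align}
is non-negative and satisfies $\tilde kF=Fk$. The block $(GF^\dagger)_{RR'}$
has elements $k_{ij}[\chi_R(j)-\chi_R(i)]\chi_{R'}(j)$. Its row and column
sums, and hence its norm, are at most
$CL^{-1}e^{-\gamma\,{\rm dist}(\Lambda_R,\Lambda_{R'})}$. The blocks of
$FF^\dagger$ have norm at most one and connect only overlapping supports.
Therefore
\begin{equation}
\sum_{R'}\|(\tilde k-k_D)_{RR'}\|\le C/L .
\label{small}
\end{equation}

Now introduce electrons $b_{Rj}$ and holes $a_{Rj}$, $j\in\Lambda_R$, with
one-particle Hamiltonians $\tilde k_++E_c-\mu$ and $\tilde k_-+\mu-E_v$. In
all remaining terms of $H_B$ substitute
\begin{equation}
c_{i\downarrow}=\sum_{R,j}\chi_R(j)
\left[(P_+)_{ij}b_{Rj}+(P_-)_{ij}a^\dagger_{Rj}\right].
\label{subst}
\end{equation}
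Call the resulting operator $K$. (A doubling of modes is also used in
Ref.~\onlinecite{Hastings}.) The physical electrons and holes are the images
under $F$ of the ranges of $P_+$ and $P_-^*$. These subspaces are invariant
under $\tilde k_\pm$. The remaining, auxiliary modes decouple and cost at
least $\delta$ each. The ground states of $K$ are thus those of $H_B$ with
the auxiliary modes empty. It suffices to show that they have $Q=0$, where
$Q$ is the number of minority electrons and magnons minus the number of
holes, because $Q=D-N_v$ on these states.

In model I the cells are the electron blocks $R$, the hole blocks $R$ and the
spins $r$. Write $S^z_r=S-\nu_r$ and normal order all terms in $a$ and $b$.
Let $K_0$ consist of $B\sum_r\nu_r$, the block Hamiltonians
$(k_+)_D+E_c-\mu$ and $(k_-)_D+\mu-E_v$, and all terms that contain only
majority operators. The $V_\alpha$ are the remaining monomials and the
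second-quantized blocks of $\tilde k_\pm-(k_\pm)_D$. Each involves at most
four cells and conserves $Q$, and the list can be taken closed under
adjoints.

A block of $\tilde k-k_D$ has many-body norm at most its one-particle norm
times $n(X_\alpha)$. By Eq.~(\ref{small}) these terms contribute $C/L$ to
$v$. On states with given $\nu_r$,
\[
\|S^\pm_r\|/S\le2S^{-1/2}\max\{1,\nu_r\},
\]
and $\nu_r/S$ obeys the same bound. In Eq.~(\ref{subst}) the moduli of the
coefficients add up to at most $C$ for a given $i$, and to at most $CL^3$ for
a given $R$. Thus (i) holds with
\begin{equation}
v=C\,(L^{-1}+\epsilon L^3).
\label{v}
\end{equation}
To verify (ii), note that $K_A$ is the sum of the Hamiltonians of the cells
in $A$, which is at least $\delta|m|$, and an operator $K'$ that does not
involve these cells. Take as a trial state for $K$ a ground state of $K'$
with all cells of $A$ empty. By normal ordering, every $V_\alpha$ that
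touches $A$ has zero expectation in it. Hence $K'\ge\mathcal E$, and (ii)
holds with $\Delta=\delta$.

In case IIa the cells are the hole blocks and the Cr atoms. On a Cr atom
$n_x$ is the number of minority electrons, and the operators
$c_{i\downarrow}$ are kept as they are. Now $K_0$ contains the hole blocks,
the full atomic Hamiltonians and all majority hopping. The $V_\alpha$ are the
minority hopping terms attached to Cr and the blocks of
$\tilde k_--(k_-)_D$, so Eq.~(\ref{v}) holds again. Let $e_r$ be the
ground-state energy of atom $r$ at $B=0$. Its Hamiltonian is at least
$e_r+Bn_r$, and the majority hopping attached to it has norm at most
$\epsilon$. Consequently
\[
K_A\ge K'+\sum_{r\in A}e_r+(\delta-\epsilon)|m|,
\]
where $K'$ collects all terms that contain no operator of the atoms and
blocks in $A$. In the trial state I empty the hole blocks of $A$ and put each
atom of $A$ in its Hund's-rule ground state, with a definite number of
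electrons. All hopping to these atoms then has zero expectation. So
$K'+\sum_{r\in A}e_r\ge\mathcal E$, and (ii) holds with
$\Delta=\delta-\epsilon$.

In case IIb the cells are the electron and hole blocks, but I do not
substitute Eq.~(\ref{subst}) in $U_r$. Instead I let the two-particle matrix
of $U_r$ act on the orbital indices of any two electrons on atom $r$, whether
majority or of type $b$, leaving the labels $R$ unchanged. This interaction
conserves every $n_x$ and is included in $K_0$. The physical minority states
on atom $r$ are those whose label lies along the unit vector $\chi_R(r)$.
Hence the interaction also conserves the number of auxiliary particles, and
it reduces to $U_r$ when there are none. The pairs that involve an auxiliary
particle contribute a non-negative energy, so the auxiliary modes are still
empty in every ground state. Likewise, the pairs that involve a particle in
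$A$ contribute a non-negative term to $K_A$, which vanishes when $A$ is
empty. The argument for model I then gives (ii) with $\Delta=\delta$. The
$V_\alpha$ are the minority Cr--As hopping terms and the blocks of
$\tilde k_\pm-(k_\pm)_D$, and they satisfy Eq.~(\ref{v}).

In all three cases choose $L=\epsilon^{-1/4}$, so that
$v\le C\epsilon^{1/4}$. For $C_0$ large enough, $\Delta>520v$, and the lemma
excludes ground states with $Q\ne0$.\hfill$\Box$

The consequence for photoemission is immediate. Assume from now on that
Eq.~(\ref{window}) has a solution. Let $\psi$ be any lowest state of $H-E_FN$
in the sector $D=N_v$. For any orbital $\phi$, localized or extended, its
removal spectrum consists of the weights
$|\langle\psi'|c_{\phi\sigma}|\psi\rangle|^2$ at the energies
$E=E_F+\Omega(0)-\Omega_{\psi'}$, where $\psi'$ runs over the eigenstates of
$H-E_FN$ and $\Omega_{\psi'}$ are their eigenvalues. Removing a minority
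electron lowers $D$ by one. By Eq.~(\ref{gap}), the minority removal spectrum
therefore satisfies
\begin{equation}
\rho_\downarrow(\phi,E)=0\qquad\text{for }E>E_v+\delta .
\label{main}
\end{equation}
This is an exact zero, in the surface layer as in every other layer. There is
no tail of any order, and the window does not shrink with the size of the
slab.

The theorem also turns the ``rule of 8'' of Ref.~\onlinecite{GM} into a
many-body statement. Suppose that $H$ is invariant under spin rotations, and
consider a ground-state multiplet of $H-E_FN$ in zero field. By
Eq.~(\ref{gap}), its member with the largest $S^z_{\rm tot}$ has $D\ge N_v$.
The moment $M=2S_{\rm tot}-2SN_{\rm Cr}$, from which the saturated moment of
the added spins is subtracted, thus obeys
\begin{equation}
M\le N-2N_v .
\label{SP}
\end{equation}
If equality holds, this member is one of the states $\psi$, and
Eq.~(\ref{main}) applies to it. An integer moment alone does not imply
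half-metallicity,\cite{Review} but in the present regimes the maximal value
in Eq.~(\ref{SP}) does imply a fully polarized occupied spectrum near $E_F$.
I have not proved that equality holds in zero field. In model I with
$E_F\le E_c$, and in case IIa, the theorem shows that $\psi$ is a ground
state already in the field $B=\delta$.

The restriction to the occupied side has a physical reason. Take a state with
$D=N_v$, one more majority electron than $\psi$, and $S^z_{\rm tot}>0$.
Lowering its total spin projection gives a state of the same energy with
$D=N_v+1$. These are the quantum numbers of $\psi$ plus a minority electron.
No energy gap of the type of Eq.~(\ref{gap}) can therefore protect the
minority channel above $E_F$, in agreement with the theory of
non-quasiparticle states.\cite{RMP,Irkhin}

To apply these results to the two (001) terminations, I need to know that the
spectral weight found in the LDA does not disappear. Consider model I, with
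or without a gap. Let $\psi$ be a ground state of $H_B$ with definite $D$,
for some fixed $B>0$. Resetting spin $r$ to $\nu_r=0$ changes the exchange
energy by at most $C$ and cannot lower the total energy, so
$\langle\nu_r\rangle\le C/B$. The norms of $\nu_r\psi/S$ and $S^\pm_r\psi/S$
are then at most $C[(1+B^{-1})/S]^{1/2}$. The equation of motion reads
\[
[c_{i\sigma},H-E_FN]=\sum_j(h_\sigma-E_F)_{ij}c_{j\sigma}+Y_{i\sigma},
\]
and the preceding bounds give
\[
\|Y_{i\sigma}\psi\|+\|Y^\dagger_{i\sigma}\psi\|\le C\eta,\qquad
\eta=\lambda+[(1+B^{-1})/S]^{1/2}.
\]
The Fourier transform of the local spectral function is
$g_{i\sigma}(s)=\langle\{c_{i\sigma}(s),c^\dagger_{i\sigma}\}\rangle$. The
row sums of $e^{-ish_\sigma}$ are at most $e^{C|s|}$ in modulus, and $\psi$
is stationary. Integrating the equation of motion therefore yields
\begin{equation}
|g_{i\sigma}(s)-g^{\rm LDA}_{i\sigma}(s)|\le C\eta\,|s|\,e^{C|s|}.
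\label{weak}
\end{equation}
Both functions are bounded by one. It follows that the local spectral
function, averaged with any fixed smooth function of compact support, tends
to the LDA result as $\epsilon\to0$, uniformly in the size of the slab.

For the Cr-terminated surface, the gap assumed in model I, with
$E_v<E_F\le E_c$, is the result of Ref.~\onlinecite{Galanakis}. Taking
$B=(E_F-E_v)/2$, one sees that the same $\psi$ obeys Eqs.~(\ref{main}) and
(\ref{weak}). Adding a majority electron does not change $D$, so the majority
weight below $E_F$ is entirely removal weight. By Eq.~(\ref{weak}) it remains
positive for small $\epsilon$ wherever the LDA weight is positive. The
polarization of the occupied spectrum between $E_v+\delta$ and $E_F$ is thus
exactly 100\%. As $\epsilon\to0$ this window fills the whole occupied part of
the LDA gap, about 1~eV at the InAs lattice constant.\cite{Galanakis} With
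four minority valence states per As atom, a neutral slab of $p$ As layers and
$p+1$ Cr layers has $N=11p+6$ and $N_v=4p$ per surface cell. Its moment in
the state $\psi$ is
\[
M=3p+6=3(p+1)+2\times\tfrac32 .
\]
The excess of 1.5~$\mu_B$ per surface Cr atom\cite{GM} is therefore exact in
this state, although the local moments are renormalized.

For the As-terminated surface the LDA gives a minority surface band at the
Fermi level,\cite{Galanakis} and the theorem does not apply. Equation
(\ref{weak}) still holds. The weight of this band in any fixed interval
around $E_F$ survives for small $\epsilon$, and any gap opened in it by
correlations must shrink to zero with $\epsilon$. The distinction between the
two terminations thus persists in the interacting system.

These results have limits. The constant $C_0$ is large and has not been
optimized. In real CrAs the Cr spin is about $3/2$ and the $p$-$d$
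hybridization is strong, and I do not claim that the material satisfies the
smallness conditions. For model I the one-electron gap is an input, and the
residual interaction must be summable, that is, screened. Spin-orbit coupling
and thermal magnons will add some minority weight.\cite{Dowben,Review}

In summary, I have proved that the occupied part of the minority gap of a
half-metallic surface is stable against quantum spin fluctuations and
electron-electron interactions in three controlled regimes, uniformly in the
size of the system. Within them, the state with the Slater-Pauling moment has
an exactly 100\% polarized photoemission spectrum in a finite window below
the Fermi level. The half-metallicity predicted for the Cr-terminated surface
of CrAs therefore extends from the one-electron limit to a finite range of
many-body Hamiltonians.

\end{document}
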